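\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Swan}{Swan}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Kl}{Kl}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sm}{\setminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{On Weil sums with a sparse perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Weil's bound for mixed character sums over any finite field survives, with a smaller power saving, when boundedly many monomials of arbitrary degree are added to the phase. The only exceptions are summands that are constant on a coset of a large multiplicative subgroup. We also bound sums of trace functions against such monomials, with explicit exponents and no condition on the degrees.
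\end{abstract}

\maketitle

\section{Introduction}
Let $\F_q$ be a finite field of characteristic $p$, let $\chi$ be a multiplicative character, and let $\psi$ be a nontrivial additive character. Weil's bound~\cite{W} says that, apart from degenerate cases,
\begin{equation}\label{weil}
\sum_{x}\chi(f(x))\psi(g(x))\ll Dq^{1/2}
\end{equation}
for rational functions $f$ and $g$ of degree at most $D$. This gives nothing once $D$ exceeds $q^{1/2}$. In~\cite{B}, Bourgain proved a bound in which the number of terms matters instead of the degree. If $h=a_1x^{k_1}+\dots+a_rx^{k_r}\in\F_p[x]$ is nonzero, and each $k_i$ and each $k_i-k_j$ with $i\neq j$ has greatest common divisor less than $p^{1-\ve}$ with $p-1$, then
\begin{equation}\label{bourgain}
\sum_{x\in\F_p}\psi(h(x))\ll_{r,\ve}p^{1-\delta}
\end{equation}
for some $\delta=\delta_{r,\ve}>0$.

Neither result covers a phase with one part of each kind. Kaufman and Lovett~\cite{KL} obtained a power saving for such phases when $\chi$ is trivial, $g$ is a polynomial, the characteristic is small, and the exponents $k_i$ have bounded digit sum in base $p$. In a prime field, the last condition would force $h$ to have bounded degree. Our first theorem settles the general case, with no restriction on the field or on the exponents:

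\begin{theorem}\label{MT}
For all $r\in\N$ and $\ve>0$ there is a $\delta=\delta_{r,\ve}>0$ with the following property. Let $f,g\in\F_q(x)$ have degree at most $q^{1/2-\ve}$, with $f\neq0$, and let $h\in\F_q[x]$ have at most $r$ monomials. Let $\Omega$ be the set of $x\in\F_q^\times$ with $f(x)\neq0,\infty$ and $g(x)\neq\infty$, and put
\[
w(x):=\chi(f(x))\psi(g(x)+h(x)).
\]
Then either
\begin{itemize}
\item $\sum_{x\in\Omega}w(x)\ll_{r,\ve}q^{1-\delta}$, or
\item $w$ is constant on the intersection of $\Omega$ with a coset of a subgroup of $\F_q^\times$ of index at most $q^{\ve}$.
\end{itemize}
\end{theorem}

The second alternative cannot be removed, since $x-x^{(p+1)/2}$ vanishes on all the squares in $\F_p$. Bourgain's conditions on the exponents rule it out (with $\ve/2$ in place of $\ve$), so Theorem~\ref{MT} contains~(\ref{bourgain}).

Unless the whole phase is sparse, our saving is explicit and decays only like $1/r$. It also holds for a wider class of perturbations. Call a function $\phi$ from $\F_q^\times$ to the unit circle {\bf $r$-sparse} if its dilates $x\mapsto\phi(ux)$, $u\in\F_q^\times$, generate a group of order at most $q^r$ under pointwise multiplication. If $h$ has at most $r$ monomials, then $\psi(h(x))$ is $r$-sparse. So is $\theta(xv)$, whenever $\F_q^\times$ acts by automorphisms on an abelian group $V$ of order at most $q^r$, $v\in V$, and $\theta$ is a character of $V$. For instance, Heilbronn's phase $e^{2\pi iax^p/p^2}$ is $2$-sparse.

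\begin{theorem}\label{poly}
Let $r\in\N$ and $0<\ve<1/2$. Suppose that $g\in\F_q[x,x^{-1}]$ has degree at most $q^{1/2-\ve}$ as a rational function, and that it has more than $r$ monomials, all with exponents prime to $p$. Then for every $r$-sparse $\phi$,
\[
\bigg|\sum_{x\in\F_q^\times}\chi(x)\psi(g(x))\phi(x)\bigg|\leq5q^{1-\ve^2/(2r+2)}.
\]
\end{theorem}

This is nontrivial for $r$ up to a constant multiple of $\ve^2\log q$. The choice $\phi=\psi(-g)$ shows that $r$ monomials in $g$ would not be enough.

The next theorem concerns the trace function $K$ of a geometrically irreducible $\ell$-adic sheaf of weight zero. We call $K$ admissible if the sheaf is ramified at a point other than $0$ and $\infty$, or has infinite geometric monodromy group. Precise definitions are in Section~\ref{prelims}.

\begin{theorem}\label{trace}
Let $K$ be an admissible trace function on $\F_q^\times$ of rank $n$ and conductor $c$, let $r\in\N$ and $\ve>0$, and let $\phi$ be $r$-sparse.
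\begin{enumerate}
\item[(i)] We have
\[
\sum_{x\in\F_q^\times}K(x)\phi(x)\ll n^4(rc)^{1/2}q^{1-1/(4r+4)}.
\]
\item[(ii)] If $H\leq\F_q^\times$ and $|H|\geq cq^{1/2+\ve}$, then
\[
\sum_{x\in H}K(x)\phi(x)\ll n^4r^{1/2}q^{-\ve/(4r+4)}|H|.
\]
\item[(iii)] If $q=p$ and $I$ is an interval of integers with $p^{3/4+\ve}\leq|I|\leq p$, then
\[
\sum_{x\in I,\ p\nmid x}K(x)\phi(x)\ll_{n,c,r,\ve}p^{-\ve^2/(8r)}|I|.
\]
\end{enumerate}
\end{theorem}

For example, if $\chi$ is nontrivial and $\Kl(x):=p^{-1/2}\sum_{y\neq0}\psi(y+x/y)$, then
\[
\sum_{x\in\F_p^\times}\chi(x+1)\psi(ax^k)\ll p^{7/8}
\quad\text{and}\quad
\sum_{x\in\F_p^\times}\Kl(x)\psi(ax^k)\ll p^{7/8}
\]
for all $a$ and $k$, with absolute implied constants. (The Kloosterman sheaf has geometric monodromy group $\mathrm{SL}_2$ by~\cite[Chapter 11]{Katz}.) Admissibility cannot be dropped, even in rank greater than one. If $p\equiv3\pmod4$ and $K(x)=\sum_{y^2=x}\psi(y)$, then $\sum_xK(x)\psi(-x^{(p+1)/4})=p/2+O(p^{1/2})$.

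Earlier bounds beyond the range of~(\ref{weil}) mostly concern phases that are sparse throughout. The subject begins with Mordell~\cite{M}. The estimate~(\ref{bourgain}) extends the bound of Bourgain, Glibichuk, and Konyagin~\cite{BGK} for monomials, which Bourgain and Chang~\cite{BC} carried over to general finite fields. See~\cite{OSV} and~\cite{SW} for explicit estimates and further references. The closest predecessor of Theorem~\ref{poly} is due to Cochrane, Coffelt, and Pinner~\cite{CCP}, who showed that Mordell's method needs only a majority of the exponents to be small. Their saving decays with the total number of terms, whereas the saving in Theorem~\ref{poly} does not depend on the number of terms of $g$.

The proofs of Theorems~\ref{poly} and~\ref{trace} compare two families of functions. If $K$ correlates with $\phi$, then products of $m$ dilates of $K$ correlate on average with the corresponding products of dilates of $\phi$. There are at most $q^r$ products of the second kind. For large $m$ there are far more products of the first kind, and they are nearly orthogonal, so this is impossible. Proposition~\ref{bilinear} makes this precise. It is a form of Karatsuba's bilinear inequality~\cite{Kar} with a maximum over phases inside the sum. Chang~\cite{Ch} and Heath-Brown and Pierce~\cite{HBP} handled a similar maximum, over real polynomial phases, in their work on Burgess's method.

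This leaves the case of Theorem~\ref{MT} in which the whole phase is sparse, where we need a version of~(\ref{bourgain}) that is uniform over all finite fields. We obtain it by the argument with approximate subgroups of the affine group that Peluse~\cite{P} gave over prime fields, using the following theorem as the input on growth:

\begin{theorem}[Eberhard, Murphy, Pyber, and Szab\'o~\cite{EMPS}]\label{EMPS}
Let $F$ be a field, let $M\geq2$, and let $B\subset\GL_d(F)$ be a finite symmetric set with $|B^3|\leq M|B|$. Then there are subgroups $N\trianglelefteq\Gamma\trianglelefteq\langle B\rangle$ such that
\begin{itemize}
\item $B$ is covered by $M^{O_d(1)}$ cosets of $\Gamma$,
\item $\Gamma/N$ is nilpotent, and
\item $N\subset B^{O_d(1)}$.
\end{itemize}
\end{theorem}

Section~\ref{prelims} collects the background that we need. In Section~\ref{bil} we prove the bilinear inequality and deduce Theorem~\ref{poly}. In Section~\ref{corr} we study products of dilates of a trace function and prove Theorem~\ref{trace}. Section~\ref{sparse} treats sparse phases, and Section~\ref{proof} assembles these results into a proof of Theorem~\ref{MT}.

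\section{Preliminaries}\label{prelims}
Implied constants depend only on the parameters shown as subscripts. We write $e_p(t):=e^{2\pi it/p}$, and the degree of a rational function is its number of poles on the projective line, counted with multiplicity.

Fix a prime $\ell\neq p$ and an isomorphism $\overline{\mathbb{Q}}_\ell\cong\C$. Let $S\subset\overline{\F}_q^\times$ be a finite Galois-stable set, and let $\cF$ be a lisse $\overline{\mathbb{Q}}_\ell$-sheaf on $\Gm\sm S$ over $\F_q$ that is pure of weight zero. Its trace function $K:\F_q^\times\to\C$ is the trace of Frobenius at $x$ when $x\notin S$, and is zero when $x\in S$. Thus $|K|\leq\rk\cF$, and $\overline K$ is the trace function of the dual sheaf $\cF^\vee$. Put
\[
\Swan(\cF):=\sum_{x\in S\cup\{0,\infty\}}\Swan_x(\cF).
\]

\begin{definition}
The {\bf conductor} of $K$ is $c:=1+|S|+\Swan(\cF)$, and its {\bf rank} is the rank of $\cF$. We say that $K$ is {\bf admissible} if $\cF$ is geometrically irreducible and either is ramified at some point of $S$ or has infinite geometric monodromy group.
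\end{definition}

The trace formula, the Euler--Poincar\'e formula, and Deligne's theorem~\cite[3.3.1]{D} give the following bound; see~\cite[Chapters 2 and 3]{Katz}.

\begin{theorem}[Deligne]\label{deligne}
Let $\cF$ and $K$ be as above. If no nonzero vector of $\cF^\vee$ is invariant under the geometric fundamental group of $\Gm\sm S$, then
\[
\bigg|\sum_{x\in\F_q^\times}K(x)\bigg|\leq\big(|S|\rk\cF+\Swan(\cF)\big)q^{1/2}.
\]
\end{theorem}

A special case is Weil's bound
\begin{equation}\label{laurent}
\bigg|\sum_{x\in\F_q^\times}\psi(g(x))\bigg|\leq(\deg g)q^{1/2}
\end{equation}
for nonzero $g\in\F_q[x,x^{-1}]$ whose exponents are all prime to $p$.

We will use three standard facts from~\cite[Chapter 1]{Katz}. Swan conductors are nonnegative integers, additive in exact sequences. Pulling back by $x\mapsto x^d$ with $p\nmid d$ multiplies $\Swan_0$ and $\Swan_\infty$ by $d$. Finally, the breaks of a tensor product are at most the largest break of a factor, so
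\begin{equation}\label{swan}
\Swan\Big(\bigotimes_j\cF_j\Big)\leq\Big(\prod_j\rk\cF_j\Big)\sum_j\Swan(\cF_j).
\end{equation}
We will also use that, for geometrically irreducible $\cF$, the identity component of the geometric monodromy group is semisimple~\cite[1.3.8--1.3.9]{D}.

Section~\ref{sparse} requires two tools from additive combinatorics. A finite symmetric subset $B$ of a group is an $M$-approximate group if $1\in B$ and $B^2$ is covered by $M$ left translates of $B$. In that case $|B^k|\leq M^{k-1}|B|$ for all $k\in\N$.

\begin{theorem}[Balog--Szemer\'edi--Gowers; Tao~{\cite[Theorem 5.4]{T}}]\label{BSG}
Let $A$ be a finite nonempty subset of a group $G$, and let $M\geq2$. Suppose that there is a set of size at most $M|A|$ that contains $aa'$ for at least $|A|^2/M$ pairs $(a,a')\in A\times A$. Then there are an $M^{O(1)}$-approximate group $B\subset G$ and a $b\in G$ with $|B|\leq M^{O(1)}|A|$ and $|A\cap bB|\geq M^{-O(1)}|A|$.
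\end{theorem}

For a nonempty subset $H$ of a finite abelian group and $0<\alpha\leq1$, let $\Spec_\alpha(H)$ be the set of characters whose average over $H$ has absolute value at least $\alpha$. We write the dual group additively.

\begin{lemma}[Bourgain; see~{\cite[Section 4.6]{TV}}]\label{spec}
At least a proportion $\alpha^2/2$ of the pairs $(\xi,\xi')\in\Spec_\alpha(H)^2$ satisfy $\xi-\xi'\in\Spec_{\alpha^2/2}(H)$.
\end{lemma}

\section{A bilinear inequality}\label{bil}
Let $K:\F_q^\times\to\C$ be any function and let $m\in\N$. For $z\in(\F_q^\times)^{2m}$, set
\[
C_K(z):=\sum_{u\in\F_q^\times}\prod_{j=1}^mK(uz_j)\overline{K(uz_{m+j})}.
\]
Let $U,Y\subset\F_q^\times$ be nonempty, and let $\Phi$ be a finite group of functions from $\F_q^\times$ to the unit circle. We want to bound
\[
\Delta(U,Y):=\frac1{|U||Y|}\sum_{u\in U}\max_{\phi\in\Phi}\bigg|\sum_{y\in Y}K(uy)\phi(y)\bigg|.
\]
If $\Phi$ contains all dilates of $\phi$ and $H\leq\F_q^\times$, then the substitution $x=uy$ gives
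\begin{equation}\label{dilate}
\bigg|\sum_{x\in H}K(x)\phi(x)\bigg|\leq\Delta(H,H)|H|.
\end{equation}
The point of the next proposition is that the size of $\Phi$ multiplies only the contribution of the exceptional tuples.

\begin{proposition}\label{bilinear}
Suppose that $|K|\leq n$, and that $|C_K(z)|\leq Q$ for all but at most $\kappa|Y|^{2m}$ tuples $z\in Y^{2m}$. Then
\[
\Delta(U,Y)\leq\Big(\frac Q{|U|}\Big)^{1/(2m)}+n\Big(\frac{\kappa|\Phi|(q-1)}{|U|}\Big)^{1/(2m)}.
\]
\end{proposition}
\begin{proof}
Each $y\in Y^m$ defines a character $\phi\mapsto\phi(y_1)\cdots\phi(y_m)$ of the group $\Phi$. Partition $Y^m$ according to this character. There are at most $|\Phi|$ classes. For a class $P$, let $\sigma_P$ be its character, and put
\[
T_P(u):=\sum_{y\in P}K(uy_1)\cdots K(uy_m).
\]
For every $u$ and every $\phi\in\Phi$,
\[
\bigg|\sum_{y\in Y}K(uy)\phi(y)\bigg|^m=\bigg|\sum_P\sigma_P(\phi)T_P(u)\bigg|\leq\sum_P|T_P(u)|.
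\]
The right-hand side does not depend on $\phi$. By the inequalities of H\"older and Cauchy--Schwarz,
\[
\big(|Y|\Delta(U,Y)\big)^m\leq\sum_P\frac1{|U|}\sum_{u\in U}|T_P(u)|\leq|U|^{-1/2}\sum_P\bigg(\sum_{u\in\F_q^\times}|T_P(u)|^2\bigg)^{1/2}.
\]
Let $b_P$ be the number of $z\in P\times P$ with $|C_K(z)|>Q$. Then
\[
\sum_{u\in\F_q^\times}|T_P(u)|^2=\sum_{z\in P\times P}C_K(z)\leq Q|P|^2+n^{2m}(q-1)b_P.
\]
We have $\sum_P|P|=|Y|^m$, and $\sum_Pb_P^{1/2}\leq(\kappa|\Phi|)^{1/2}|Y|^m$ by Cauchy--Schwarz. Hence
\[
\Delta(U,Y)^m\leq\Big(\frac Q{|U|}\Big)^{1/2}+n^m\Big(\frac{\kappa|\Phi|(q-1)}{|U|}\Big)^{1/2},
\]
and the result follows on taking $m$th roots.
\end{proof}

For Laurent polynomials, Weil's bound controls both $Q$ and $\kappa$.

\begin{proof}[Proof of Theorem~\ref{poly}]
Write $g=\sum_{i=1}^tb_ix^{d_i}$ with distinct $d_i$, nonzero $b_i$, and $t\geq r+1$. Let $K(x):=\chi(x)\psi(g(x))$, let $\Phi$ be the group generated by the dilates of $\phi$, and take $U=Y=\F_q^\times$ and
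\[
m:=\Big\lceil\frac{r+1}{2\ve}\Big\rceil\leq\frac{r+1}\ve.
\]
With $P_i(z):=\sum_{j=1}^m(z_j^{d_i}-z_{m+j}^{d_i})$, we have
\[
|C_K(z)|=\bigg|\sum_{u\in\F_q^\times}\psi\Big(\sum_{i=1}^tb_iP_i(z)u^{d_i}\Big)\bigg|.
\]
By~(\ref{laurent}), this is at most $Q:=q^{1-\ve}$ unless every $P_i(z)$ vanishes. By orthogonality and~(\ref{laurent}) again, the proportion of $z$ with $P_1(z)=\dots=P_{r+1}(z)=0$ is
\[
\frac1{q^{r+1}}\sum_{a\in\F_q^{r+1}}\bigg|\frac1{q-1}\sum_{y\in\F_q^\times}\psi\Big(\sum_{i=1}^{r+1}a_iy^{d_i}\Big)\bigg|^{2m}\leq q^{-r-1}+(2q^{-\ve})^{2m}.
\]
So we may take $\kappa=9^mq^{-r-1}$. Since $|\Phi|\leq q^r$, Proposition~\ref{bilinear} gives
\[
\Delta(U,Y)\leq(2q^{-\ve})^{1/(2m)}+3q^{-1/(2m)}\leq5q^{-\ve^2/(2r+2)}.
\]
Now apply~(\ref{dilate}).
\end{proof}

\section{Products of dilates of a trace function}\label{corr}
Throughout this section, $K$ is an admissible trace function of rank $n$ and conductor $c$, attached to a sheaf $\cF$ on $\Gm\sm S$. We write $[t]^*$ for pullback by $x\mapsto tx$. The first lemma shows that one isolated coordinate in $z$ forces square-root cancellation in $C_K(z)$. Its proof is a Goursat-type argument of the kind developed by Katz and by Fouvry, Kowalski, and Michel; see~\cite{FKM}.

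\begin{lemma}\label{isolated}
There is a set $T=T^{-1}\subset\F_q^\times$ with $|T|\leq2n^6c$ such that the following holds for every $m$. If $z\in(\F_q^\times)^{2m}$ has an index $i$ with $z_i/z_j\notin T$ for all $j\neq i$, then
\[
|C_K(z)|\leq2mcn^{2m}q^{1/2}.
\]
\end{lemma}
\begin{proof}
Put $\cF_j:=[z_j]^*\cF$ and $S_z:=\bigcup_jz_j^{-1}S$. Then $C_K(z)$ is the sum of the trace function of
\[
\cW:=\cF_1\otimes\dots\otimes\cF_m\otimes\cF_{m+1}^\vee\otimes\dots\otimes\cF_{2m}^\vee,
\]
which is lisse on $\Gm\sm S_z$ and pure of weight zero. By~(\ref{swan}), we have $|S_z|\rk\cW+\Swan(\cW)\leq2mcn^{2m}$. By Theorem~\ref{deligne}, it is enough to show that $\cW^\vee$ has no nonzero vector invariant under the geometric fundamental group $\Pi$ of $\Gm\sm S_z$.

Let $G$ be the Zariski closure of the image of $\Pi$ in $\prod_j\GL(\cF_j)$, and let $N$ be the normal subgroup of $G$ consisting of the elements that act trivially on $\cF_j$ for all $j\neq i$. Suppose that $N$ is nontrivial. The $N$-invariant vectors of $\cF_i$ then form a proper $G$-stable subspace, which is zero by irreducibility, and the same holds for $\cF_i^\vee$. As $N$ acts trivially on the other factors, $\cW^\vee$ has no nonzero $N$-invariant vector. A $\Pi$-invariant vector is $G$-invariant, so there are none of these either. It therefore suffices to choose $T$ so that $N$ is nontrivial.

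Suppose first that $\cF$ is ramified at some $s\in S$. Take
\[
T:=(s^{-1}S\cup sS^{-1})\cap\F_q^\times.
\]
At the point $s/z_i$, the sheaf $\cF_i$ is ramified and every other $\cF_j$ is lisse. An inertia group at this point thus has nontrivial image in $N$.

Suppose now that $\cF$ is unramified at every point of $S$, so that all our representations factor through the geometric fundamental group of $\Gm$. By admissibility, the Lie algebra $\fg\subset\cF\otimes\cF^\vee$ of the geometric monodromy group of $\cF$ is nonzero, and it is semisimple. Under the adjoint action it splits into irreducible representations $\fa_1,\dots,\fa_k$ with $k\leq n^2$. These are ideals of $\fg$, so each has dimension at least $3$. Take
\[
T:=\{t\in\F_q^\times:[t]^*\fa_a\cong\fa_b\text{ geometrically, for some }a,b\}.
\]
The representation $\Lie(G)$ surjects onto $[z_i]^*\fg$. If $N$ were trivial, then $\Lie(G)$ would also embed in $\bigoplus_{j\neq i}[z_j]^*\fg$. Comparing composition factors would give $[z_i]^*\fa_a\cong[z_j]^*\fa_b$ for some $a,b$ and some $j\neq i$, and hence $z_i/z_j\in T$. So $N$ is nontrivial.

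It remains to bound $|T|$ in this second case. For fixed $a$ and $b$, the $t$ with $[t]^*\fa_a\cong\fa_b$ form either the empty set or a coset of the group of $t\in\F_q^\times$ with $[t]^*\fa_a\cong\fa_a$. Let $d$ be the order of this group. Then $p\nmid d$, and the group is the Galois group of the \'etale cover $x\mapsto x^d$ of $\Gm$. By Schur's lemma, an irreducible representation of a normal subgroup with finite cyclic quotient extends to the whole group if its isomorphism class is invariant. So $\fa_a$ is geometrically a pullback by $x\mapsto x^d$, and $d$ divides $\Swan(\fa_a)$. This Swan conductor is nonzero, because the tame geometric fundamental group of $\Gm$ is abelian, while $\fa_a$ is irreducible of dimension greater than one. By~(\ref{swan}) and its proof,
\[
d\leq\Swan(\fa_a)\leq\Swan(\cF\otimes\cF^\vee)\leq2n^2c.
\]
Thus $|T|\leq2k^2n^2c\leq2n^6c$.
\end{proof}

Few tuples fail to have an isolated coordinate:

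\begin{lemma}\label{count}
Let $Y\subset\F_q^\times$ and $T=T^{-1}\subset\F_q^\times$. There are at most $(4m|T||Y|)^m$ tuples $z\in Y^{2m}$ such that for every $i$ there is a $j\neq i$ with $z_i/z_j\in T$.
\end{lemma}
\begin{proof}
Join $i$ and $j$ when $z_i/z_j\in T$. The resulting graph has no isolated vertex. Take the smaller color class in a proper two-coloring of a spanning forest, and enlarge it to a set $J$ of exactly $m$ indices. Every index outside $J$ has a neighbor in $J$. There are at most $4^m$ choices for $J$, then $|Y|^m$ choices for the coordinates in $J$, and then at most $m|T|$ choices for each of the other $m$ coordinates.
\end{proof}

By these two lemmas, Proposition~\ref{bilinear} applies with $Q=2mcn^{2m}q^{1/2}$ and $\kappa=(8mn^6c/|Y|)^m$. This proves the main estimate of the section:

\begin{proposition}\label{main}
If $|\Phi|\leq q^r$, then for all nonempty $U,Y\subset\F_q^\times$ and all $m\in\N$,
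\[
\Delta(U,Y)\leq2n\Big(\frac{cq^{1/2}}{|U|}\Big)^{1/(2m)}+3n^4\Big(\frac{mc}{|Y|}\Big)^{1/2}\Big(\frac{q^{r+1}}{|U|}\Big)^{1/(2m)}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{trace}]
Let $\Phi$ be the group generated by the dilates of $\phi$.

For (i), take $U=Y=\F_q^\times$ and $m=r+1$. The two terms in Proposition~\ref{main} are $O(nc^{1/2}q^{-1/(4r+4)})$ and $O(n^4(rc)^{1/2}q^{-1/(2r+2)})$. For (ii), take $U=Y=H$ and $m=2r+2$. The first term is at most $2nq^{-\ve/(4r+4)}$, and the second is at most
\[
3n^4m^{1/2}q^{-1/4-\ve/2}q^{1/4}=3n^4m^{1/2}q^{-\ve/2}.
\]
In both cases~(\ref{dilate}) finishes the proof.

For (iii), we shift the interval by products, as in the work of Friedlander and Iwaniec~\cite{FI}. We have $\ve\leq1/4$, and we may assume that $p$ is large. Implied constants may now depend on $n,c,r$, and $\ve$. Let $w:=K\phi$, with $w(0):=0$, and put
\[
A:=\lfloor|I|p^{-\ve}\rfloor,\qquad V:=\lceil p^{\ve/2}\rceil+1,\qquad m:=\Big\lceil\frac{2r+1}\ve\Big\rceil\leq\frac{4r}\ve.
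\]
Since $AV\ll p^{-\ve/2}|I|$,
\begin{equation}\label{shift}
\sum_{x\in I}w(x)=\frac1{AV}\sum_{a=1}^A\sum_{x\in I}\sum_{v=1}^Vw(x+av)+O(p^{-\ve/2}|I|).
\end{equation}
For $t\in\F_p$, let $U_t$ be the set of $a\in\{1,\dots,A\}$ such that $at$ is congruent to an element of $I$, and let $Y_t:=\{t+1,\dots,t+V\}\sm\{0\}\subset\F_p^\times$. Then $\sum_t|U_t|=A|I|$, and $|Y_t|^m\geq p^{\ve m/2}\geq p^{r+1/2}$. Substituting $x=at$ and applying Proposition~\ref{main} to each nonempty $U_t$, we see that the triple sum in~(\ref{shift}) has absolute value at most
\[
\sum_{t\in\F_p}\sum_{a\in U_t}\bigg|\sum_{y\in Y_t}K(ay)\phi(ay)\bigg|\ll Vp^{1/(4m)}\sum_{t\in\F_p}|U_t|^{1-1/(2m)}.
\]
By H\"older's inequality, the last sum is at most $p^{1/(2m)}(A|I|)^{1-1/(2m)}$. As $A|I|\gg p^{3/2+\ve}$, the first term on the right of~(\ref{shift}) is
\[
\ll|I|\Big(\frac{p^{3/2}}{A|I|}\Big)^{1/(2m)}\ll p^{-\ve/(2m)}|I|\leq p^{-\ve^2/(8r)}|I|.\qedhere
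\]
\end{proof}

\section{Sparse phases}\label{sparse}
Let $R=F_1\times\dots\times F_s$ be a product of subfields of $\F_q$, with projections $\pi_j:R\to F_j$. We regard each $F_j$ as an ideal of $R$. The additive characters of $R$ are
\[
\theta_\xi(x):=e_p\Big(\sum_j\Tr_{F_j/\F_p}(\pi_j(\xi x))\Big),\qquad\xi\in R,
\]
and we identify $\theta_\xi$ with $\xi$. The proof of the next proposition follows~\cite{P}, with Theorem~\ref{EMPS} in place of the corresponding result over prime fields.

\begin{proposition}\label{ring}
For all $s\in\N$ and $\gamma>0$ there is an $\eta>0$ such that the following holds when $q$ is large in terms of $s$ and $\gamma$. Suppose that $H\leq R^\times$ satisfies
\begin{enumerate}
\item[(a)] $|\pi_j(H)|>q^\gamma$ for every $j$, and
\item[(b)] every subgroup of $H$ of index at most $q^\gamma$ spans $R$ over $\F_p$.
\end{enumerate}
Then $|\sum_{y\in H}\theta_\xi(y)|\leq q^{-\eta}|H|$ for all $\xi\neq0$.
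\end{proposition}
\begin{proof}
Let $J$ be a large integer, and put $\eta:=2^{-J}/J$ and $M:=q^{2s/J}$. We write $X\lesssim X'$ to mean $X\leq M^{O_s(1)}X'$. The exponents that arise do not depend on $J$, so we may choose $J$ in terms of $s$ and $\gamma$ so that each of the powers of $M$ below is less than $q^\gamma$.

Let $\alpha_0:=q^{-\eta}$ and $\alpha_{i+1}:=\alpha_i^2/2$, so that $\alpha_J=2^{1-2^J}q^{-1/J}\geq1/M$ for large $q$. Suppose that $\Spec_{\alpha_0}(H)$ contains some $\xi\neq0$. The sets $\Spec_{\alpha_i}(H)$ increase with $i$ and have size at most $q^s$, so there is an $i<J$ with
\[
|\Spec_{\alpha_{i+1}}(H)|\leq M|\Spec_{\alpha_i}(H)|.
\]
Put $\alpha:=\alpha_i$ and $\Sigma:=\Spec_\alpha(H)$. This set is symmetric and stable under multiplication by $H$. It contains $H\xi$, so $|\Sigma|>q^\gamma$ by (a).

We work in the group $G:=R\rtimes H$, with law $(\zeta,y)(\zeta',y')=(\zeta+y\zeta',yy')$. It embeds in $\GL_{s+1}(\F_q)$ and contains $R$ as the subgroup of translations. Let $A:=\Sigma\times H\subset G$. For each $y\in H$, the map $\zeta'\mapsto-y\zeta'$ permutes $\Sigma$. So by Lemma~\ref{spec}, at least $|A|^2/M$ pairs in $A\times A$ have their product in $\Spec_{\alpha_{i+1}}(H)\times H$, a set of size at most $M|A|$. Theorem~\ref{BSG} gives an $M^{O(1)}$-approximate group $B\subset G$ and a $b\in G$ with
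\[
|B|\lesssim|A|\lesssim|A\cap bB|.
\]
Let $N\trianglelefteq\Gamma$ be the groups that Theorem~\ref{EMPS} attaches to $B$.

We claim that $N$ contains one of the ideals $F_j$. Some left coset of $\Gamma$ contains $\gtrsim|\Sigma||H|$ elements of $A$. Let $H'$ be the image of $\Gamma$ in $H$. Each element of $H$ lies under only $|\Sigma|$ elements of $A$, so $[H:H']\lesssim1$. In particular $[H:H']\leq q^\gamma$, and $H'$ spans $R$ by (b). Also $|\Gamma\cap R|\geq|\Gamma|/|H|\gtrsim|\Sigma|>q^\gamma$, so $\Gamma\cap R\neq\{0\}$. This additive group is stable under multiplication by $H'$. It is therefore a nonzero ideal of $R$, and contains some $F_j$.

By (a), there is a $(\zeta,y)\in\Gamma$ with $\pi_j(y)\neq1$. Its commutator with the translation by $\omega\in F_j$ is the translation by $(y-1)\omega$, so $[\Gamma,F_j]=F_j$. Hence $F_j$ lies in every term of the lower central series of $\Gamma$. Since $\Gamma/N$ is nilpotent, $F_j\subset N\subset B^{O_s(1)}$, as claimed.

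It follows that the number of left cosets of $F_j$ meeting $bB$ is
\[
\frac{|BF_j|}{|F_j|}\leq\frac{|B^{O_s(1)}|}{|F_j|}\lesssim\frac{|A|}{|F_j|}.
\]
Each such coset has the form $(\zeta+F_j)\times\{y\}$. By orthogonality of the characters of $F_j$,
\[
\alpha^2|\Sigma\cap(\zeta+F_j)|\leq\sum_{\omega\in F_j}\bigg|\frac1{|H|}\sum_{y\in H}\theta_{\zeta+\omega}(y)\bigg|^2\leq\frac{|F_j|}{|\pi_j(H)|}\leq q^{-\gamma}|F_j|.
\]
As $\alpha^{-2}\leq M$, each coset contains $\lesssim q^{-\gamma}|F_j|$ elements of $A$. Thus $|A|\lesssim|A\cap bB|\lesssim q^{-\gamma}|A|$, contrary to our choice of $J$.
\end{proof}

Conditions (a) and (b) can be arranged by passing to a subgroup of small index. This gives the sparse case of Theorem~\ref{MT}.

\begin{proposition}\label{mordell}
For all $s\in\N$ and $\ve>0$ there is a $\delta>0$ such that, for every $h\in\F_q[x,x^{-1}]$ with at most $s$ monomials, either
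\[
\sum_{x\in\F_q^\times}\chi(x)\psi(h(x))\ll_{s,\ve}q^{1-\delta},
\]
or $\chi(x)\psi(h(x))$ is constant on a coset of a subgroup of $\F_q^\times$ of index at most $q^\ve$.
\end{proposition}
\begin{proof}
We may assume that $q$ is large. Write $h=\sum_{i=1}^sa_ix^{k_i}$, and put $\iota(x):=(x^{k_1},\dots,x^{k_s})$. For $\Lambda\leq\F_q^\times$, let $R(\Lambda)$ be the $\F_p$-span of $\iota(\Lambda)$, which is a subring of $\F_q^s$. Its image under the $i$th coordinate projection is a field $E_i(\Lambda)$. By the Chinese remainder theorem, $R(\Lambda)$ is a product of such fields, with one factor for each distinct kernel of a coordinate projection. So if $\Lambda'\leq\Lambda$ and $R(\Lambda')\neq R(\Lambda)$, then either $R(\Lambda')$ has fewer factors than $R(\Lambda)$, or some $E_i(\Lambda')$ is a proper subfield of $E_i(\Lambda)$.

Choose $0<\gamma<1$ with $\gamma s(3+\log_2(1/\gamma))\leq\ve$. Starting from $\Lambda=\F_q^\times$, make the following moves for as long as possible.
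\begin{enumerate}
\item If some $x\mapsto x^{k_i}$ is nontrivial on $\Lambda$ but takes at most $q^\gamma$ values there, replace $\Lambda$ by its kernel.
\item Otherwise, if some $\Lambda'\leq\Lambda$ of index at most $q^\gamma$ has $R(\Lambda')\neq R(\Lambda)$, replace $\Lambda$ by $\Lambda'$.
\end{enumerate}
There are at most $s$ moves of the first kind, and at most $s$ moves that reduce the number of factors. If $E_i(\Lambda)$ shrinks in a move of the second kind, then it had more than $q^\gamma$ elements, and its size drops at least to its square root. For each $i$, this happens at most $1+\log_2(1/\gamma)$ times. The process therefore stops at a subgroup $\Lambda$ of index at most $q^\ve$.

Let $R$ be the product of those factors of $R(\Lambda)$ in which $\Lambda$ has nontrivial image, let $\rho:\Lambda\to R^\times$ be the induced homomorphism, and put $H:=\rho(\Lambda)$. If there are no such factors, $R$ is the zero ring. Otherwise $H$ satisfies (a) and (b), because neither move is possible.

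Fix a coset $a\Lambda$. For $x\in\Lambda$, the value $\psi(h(ax))$ is an additive character of $R(\Lambda)$ evaluated at $\iota(x)$, and the components of $\iota(x)$ outside $R$ do not depend on $x$. So there is a $\xi\in R$ such that $\chi(ax)\psi(h(ax))$ is a unimodular constant times $\chi(x)\theta_\xi(\rho(x))$ on $\Lambda$. If $\xi=0$, then this function either is constant or sums to zero. If $\xi\neq0$, then by (a) we have $(\rho(y)-1)\xi=0$ for at most $q^{-\gamma}|\Lambda|$ elements $y\in\Lambda$. Proposition~\ref{ring} then gives
\[
\bigg|\sum_{x\in\Lambda}\chi(x)\theta_\xi(\rho(x))\bigg|^2\leq\sum_{y\in\Lambda}\bigg|\sum_{x\in\Lambda}\theta_{(\rho(y)-1)\xi}(\rho(x))\bigg|\leq(q^{-\gamma}+q^{-\eta})|\Lambda|^2,
\]
where $\eta>0$ depends only on $s$ and $\gamma$. Summing over the cosets of $\Lambda$ proves the proposition.
\end{proof}

\section{Proof of Theorem~\ref{MT}}\label{proof}
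Decreasing $\ve$ only strengthens the statement, so assume that $\ve<1/2$. Assume also that $q$ is large in terms of $r$ and $\ve$. After scaling $g$ and $h$, we may take $\psi=e_p\circ\Tr_{\F_q/\F_p}$. Put $D:=q^{1/2-\ve}$, and let $S\subset\overline{\F}_q^\times$ be the set of points that are zeros or poles of $f$ or poles of $g$. Then $|S|\leq3D$ and $\Omega=\F_q^\times\sm S$.

If $g$ has a pole of order divisible by $p$ at some place of $\F_q(x)$, we can lower this order by subtracting $v^p-v$, for a suitable $v\in\F_q(x)$ with no other pole. This does not change $\psi(g)$ on $\Omega$. Keeping $S$ and $\Omega$ fixed, we may thus assume that every pole of $g$ has order prime to $p$.

The function $\chi(f(x))\psi(g(x))$ on $\Omega$ is the trace function of a sheaf of rank one on $\Gm\sm S$, the tensor product of a Kummer sheaf and an Artin--Schreier sheaf. Its Swan conductor at any point is the order of the pole of $g$ there, so its conductor is at most $5D$. It is ramified at $s\in S$ exactly when $g$ has a pole at $s$ or the order of $\chi$ does not divide the order of $f$ at $s$.

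Suppose that the sheaf is ramified at some point of $S$. Then its trace function is admissible, and $q-1\geq5Dq^{1/2+\ve/2}$. Part (ii) of Theorem~\ref{trace}, with $H=\F_q^\times$, $\phi=\psi(h)$, and $\ve/2$ in place of $\ve$, gives
\[
\sum_{x\in\Omega}w(x)\ll_rq^{1-\ve/(8r+8)}.
\]

Suppose instead that it is unramified at every point of $S$. Then $g\in\F_q[x,x^{-1}]$, and $f=bx^av^d$, where $b\in\F_q^\times$, $a$ is an integer, $d$ is the order of $\chi$, and $v\in\F_q(x)$ has no zeros or poles in $\Omega$. Using the identity $\psi(\lambda^px^{pk})=\psi(\lambda x^k)$ repeatedly and discarding the constant term, we replace $g$ by a Laurent polynomial $g_0$ of degree at most $D$ whose exponents are all prime to $p$. On $\Omega$, the function $w$ is then a unimodular constant times
\[
w_0(x):=\chi^a(x)\psi(g_0(x)+h(x)).
\]
The sums of $w_0$ over $\Omega$ and over $\F_q^\times$ differ by at most $3q^{1/2}$.

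If $g_0$ has more than $r$ monomials, then Theorem~\ref{poly} gives the first alternative of Theorem~\ref{MT}. Otherwise $g_0+h$ has at most $2r$ monomials, and Proposition~\ref{mordell} gives one of the two alternatives. In every case the saving depends only on $r$ and $\ve$, which proves the theorem.

\end{document}
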